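\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\quad\emph{Proof:}}{\hfill$\square$}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cU{\mathcal U}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bE{\mathbf E}
\def\bG{\mathbf G}\def\bI{\mathbf I}\def\bL{\mathbf L}\def\bQ{\mathbf Q}
\def\bR{\mathbf R}\def\bV{\mathbf V}\def\bX{\mathbf X}\def\bZ{\mathbf Z}
\def\bd{\mathbf d}\def\be{\mathbf e}\def\bh{\mathbf h}\def\bp{\mathbf p}
\def\bq{\mathbf q}\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bO{\mathbf 0}
\def\bl{\boldsymbol\ell}\def\bb{\boldsymbol\beta}
\def\bLam{\boldsymbol\Lambda}\def\bGam{\boldsymbol\Gamma}
\def\T{\mathsf T}

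\title{A Short Proof of Global Optimality and Linear Convergence in QoS-Based Beamforming and Compression Design via Cholesky Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits transmit power minimization in a cooperative cellular downlink with quality-of-service (QoS) and fronthaul rate constraints.
Fan, Liu, Liu, and Chang showed that the semidefinite relaxation (SDR) of this problem is tight and that two linearly convergent fixed point iterations find its global optimum.
We give short, self-contained proofs of these results.
We first obtain tightness from a one-step perturbation.
We then observe that the fronthaul multipliers are the terms of a Cholesky factorization, whose inverse factor diagonalizes the compression covariance.
Both matrix recursions of the algorithm thereby become scalar, and the rest follows from concavity along one ray and one identity for the duality gap.
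The argument has two further benefits:
(1) it covers every feasible instance, including those whose optimal compression covariance is singular;
(2) it shows that the known asymptotic rate bound for the dual iteration holds for both iterations, at every step and from every starting point.
\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{ixed} point iterations are a standard route to globally optimal downlink beamformers under signal-to-interference-plus-noise ratio (SINR) constraints \cite{rashid,wiesel}.
In a conventional cell their analysis is brief.
Each update of a dual variable is a minimum of affine functions over receive filters.
Once the filters are fixed, the downlink powers solve a linear system that is the transpose of the uplink one.

When the base stations are relays fed by a central processor (CP) over links of finite capacity, the covariance of the compression noise must be designed as well \cite{park}.
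Each link then contributes a matrix inequality and a matrix multiplier, and every fixed point update contains a matrix recursion.
Does the analysis have to grow accordingly?
This paper shows that a triangular change of basis restores the scalar structure, and with it a brief proof.

\subsection{Prior Works}
The work \cite{liu} established uplink-downlink duality for compressing relays.
It solved the uplink problem by a fixed point iteration and the remaining downlink problem by convex programming.
Fan, Liu, Liu, and Chang \cite{fan}, extending \cite{fan22}, proved that the SDR of the downlink problem is tight.
They proposed the two-stage fixed point iteration (FPI) algorithm studied here and proved its linear convergence and global optimality \cite[Theorems 1--3]{fan}.
Per-antenna power constraints were treated later in \cite{apig}.

The analysis in \cite{fan} starts from enhanced Karush-Kuhn-Tucker (KKT) conditions.
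These are derived for a positive definite optimal covariance, which a separate proposition shows to occur almost surely for random channels.
Both updates are then checked to be standard interference mappings, so that the theorem of Yates \cite{yates} applies.
This check uses four lemmas on mappings between matrix cones, and the dual rate uses two more.

Several ingredients of our proof are known.
Minima of affine functions are the basic examples of concave interference functions \cite{boche}.
Geometric convergence was proved for finite minima in \cite{huang} and for continuous positive concave mappings with a fixed point in \cite{piotrowski}.
The chord inequality in our Appendix is the one behind the latter result, and weighted maximum norms were used for power control in \cite{feyz}.
The recursion \eqref{eq:d} below is a variational form of the Wyner-Ziv noise recursion of \cite{liu}.
Finally, shrinking a transmit covariance while preserving its useful signal power is a known device for proving SDR tightness; see \cite[Theorem 1]{xliu}.

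\subsection{Our Contributions}
We prove Theorems 1--3 of \cite{fan}, including the rate bounds that accompany them.
The simplification has two parts.
\begin{itemize}
\item \emph{One Factorization for Both Recursions.}
The dual recursion of \cite{fan} is a Cholesky factorization, and the same factor solves the primal recursion.
Concavity and monotonicity of the dual update, and linearity and positivity of the primal one, can then be read off from two scalar formulas.
\item \emph{One Identity in Place of the KKT Analysis.}
An identity for the duality gap bounds the dual iterates, shows that the primal update is a contraction, and certifies optimality.
The multipliers are constructed rather than assumed to exist.
Hence strong duality, the theory of interference mappings, and the probabilistic argument are not needed.
\end{itemize}
We use no result of the papers above in the proofs.
Beyond elementary linear algebra and convexity, we use only the Cholesky factorization and the contraction mapping principle.

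\subsection{Organization}
Section II states the problem, Section III proves tightness, and Section IV analyzes the algorithm.
The two contraction estimates are in the Appendix.

Inequalities and absolute values of vectors are componentwise.
We write $\bA^\dagger$ for the conjugate transpose of $\bA$, $\bA^{(m,n)}$ for its entries, and $[\bA]_m$ for the matrix obtained by setting its first $m-1$ rows and columns to zero.
The $m$-th coordinate vector is $\be_m$, and $\bE_m=\be_m\be_m^\dagger$.
A triangular matrix is \emph{unit} if its diagonal entries equal one.

\section{System Model and Problem Formulation}
\subsection{System Model}
A CP serves users $k\in\cK=\{1,\ldots,K\}$ through relays $m\in\cM=\{1,\ldots,M\}$, each having one antenna.
User $k$ has channel $\bh_k\in\mathbb C^M\setminus\{\bO\}$, noise power $\sigma_k^2>0$, SINR target $\bar\gamma_k>0$, and beamformer $\bv_k\in\mathbb C^M$.
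Relay $m$ has fronthaul capacity $\bar C_m>0$, and we put $\eta_m=2^{\bar C_m}>1$.
The CP applies multivariate compression with noise covariance $\bQ$, in the order $M,\ldots,1$.

\subsection{Problem Formulation}
For Hermitian matrices $\{\bV_k\}$ and $\bQ$, define
\begin{align*}
f&=\sum_{k}\tr(\bV_k)+\tr(\bQ),\\
a_k&=\frac{\bh_k^\dagger\bV_k\bh_k}{\bar\gamma_k}-\sum_{j\ne k}\bh_k^\dagger\bV_j\bh_k-\bh_k^\dagger\bQ\bh_k-\sigma_k^2,\\
t_m&=\sum_k\bV_k^{(m,m)}+\bQ^{(m,m)},\\
\bB_m&=\eta_m[\bQ]_m-t_m\bE_m .
\end{align*}
When $\bV_k=\bv_k\bv_k^\dagger$, the total power is $f$, the SINR constraints are $a_k\ge0$, and the fronthaul constraints are $\bB_m\succeq\bO$.
The design problem of \cite{fan} is
\begin{equation}
\begin{aligned}
\min_{\{\bv_k\},\,\bQ\succeq\bO}\quad&f\\
\mathrm{s.t.}\quad&a_k\ge0,\ \ \bV_k=\bv_k\bv_k^\dagger,\ \ \forall\,k\in\cK,\\
&\bB_m\succeq\bO,\ \ \forall\,m\in\cM.
\end{aligned}\tag{P}
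\end{equation}

\section{SDR of (P) and Its Tightness}
Dropping the rank restriction in (P) gives the SDR
\begin{equation}\label{eq:sdr}
\begin{aligned}
\min_{\{\bV_k\succeq\bO\},\,\bQ\succeq\bO}\quad&f\\
\mathrm{s.t.}\quad&a_k\ge0,\ \ \forall\,k\in\cK,\\
&\bB_m\succeq\bO,\ \ \forall\,m\in\cM.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:tight}
In every optimal solution of problem \eqref{eq:sdr}, each $\bV_k$ has rank one.
\end{theorem}
\begin{proof}
The constraint $a_k\ge0$ forces $\bV_k\ne\bO$.
If $\rank(\bV_k)\ge2$, the range of $\bV_k$ contains a vector $\bz\ne\bO$ with $\bh_k^\dagger\bz=0$, and $\bV_k-\epsilon\bz\bz^\dagger\succeq\bO$ for small $\epsilon>0$.
Replacing $\bV_k$ by this matrix preserves $a_k$, does not decrease any other $a_j$ or any $\bB_m$, and lowers $f$.
This contradicts optimality.
\end{proof}

No multipliers or constraint qualification enter this proof.
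Theorem~\ref{thm:global} below will identify the optimal solution, independently of Theorem~\ref{thm:tight}.

\section{Analysis of the Fixed Point Iteration Algorithm}
In this section, we recall the two stages of the FPI algorithm and put each in scalar form.
We then derive the identity that links them and state the guarantees.

\subsection{Solving for the Dual Variables}
\subsubsection{The Fronthaul Multipliers}
For $\bb\in\mathbb R_+^K$, let $\bGam(\bb)=\bI+\sum_k\beta_k\bh_k\bh_k^\dagger$.
The algorithm defines $\{\bLam_m\}$ by the equations
\begin{equation}\label{eq:Lam}
\begin{gathered}
\sum_m\eta_m\bLam_m=\bGam(\bb)+\sum_m\bLam_m^{(m,m)}\bE_m,\\
\bLam_m=[\bLam_m]_m\succeq\bO,\quad\rank(\bLam_m)\le1,\quad\forall\,m\in\cM,
\end{gathered}
\end{equation}
which are solved row by row in \cite[Section IV-B]{fan}.

Recall the Cholesky factorization: every $\bA\succ\bO$ can be written uniquely as $\bA=\sum_m\pi_m\bl_m\bl_m^\dagger$, with pivots $\pi_m>0$ and a unit lower triangular factor $\bL=[\bl_1,\ldots,\bl_M]$.
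Let $\cU_m$ be the set of $\bu\in\mathbb C^M$ with $u_m=1$ and $u_n=0$ for $n>m$.
The substitution $\bw=\bL^\dagger\bu$ maps $\cU_m$ onto itself and gives $\bu^\dagger\bA\bu=\sum_n\pi_n|w_n|^2$.
Hence
\begin{equation}\label{eq:pivot}
\pi_m=\min_{\bu\in\cU_m}\bu^\dagger\bA\bu .
\end{equation}

\begin{lemma}\label{lem:dual}
For every $\bb\ge\bO$, system \eqref{eq:Lam} has exactly one solution, $\bLam_m=d_m\bl_m\bl_m^\dagger$.
Here $d_1,\ldots,d_M>0$ are given successively by
\begin{equation}\label{eq:d}
(\eta_m-1)d_m=\min_{\bu\in\cU_m}\Big\{\bu^\dagger\bGam(\bb)\bu+\sum_{n<m}d_n|u_n|^2\Big\},
\end{equation}
and $\bL$ is the unit lower triangular factor of $\bA=\bGam(\bb)+\diag(\bd)$.
\end{lemma}
\begin{proof}
For any $\bd\ge\bO$, formula \eqref{eq:pivot} shows that the $m$-th pivot of $\bA$ is $d_m$ plus the minimum in \eqref{eq:d}.
Thus \eqref{eq:d} says exactly that the pivots are $\eta_md_m$.
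The numbers defined by \eqref{eq:d} are positive because $\bGam(\bb)\succeq\bI$, and the factorization $\bA=\sum_m\eta_md_m\bl_m\bl_m^\dagger$ then solves \eqref{eq:Lam}.

Conversely, take any solution and put $d_m=\bLam_m^{(m,m)}$.
We can write $\bLam_m=\bx_m\bx_m^\dagger$ with $\bX=[\bx_1,\ldots,\bx_M]$ lower triangular.
Since $\sum_m\eta_m\bx_m\bx_m^\dagger=\bA\succ\bO$, the diagonal entries of $\bX$ are nonzero.
This sum is therefore the Cholesky factorization of $\bA$, and its pivots are $\eta_md_m$.
So $\bd$ obeys \eqref{eq:d}, and the solution is the one above.
\end{proof}

\subsubsection{The Dual Iteration}
With $\bd=\bd(\bb)$ from Lemma~\ref{lem:dual}, put
\[
\bC_k(\bb)=\bI+\sum_{j\ne k}\beta_j\bh_j\bh_j^\dagger+\diag(\bd(\bb)).
\]
The first stage of the algorithm is $\bb^{(i+1)}=I(\bb^{(i)})$, where
\begin{equation}\label{eq:I}
I_k(\bb)=\frac{\bar\gamma_k}{\bh_k^\dagger\bC_k(\bb)^{-1}\bh_k}
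=\bar\gamma_k\min_{\bh_k^\dagger\bv=1}\bv^\dagger\bC_k(\bb)\bv>0 .
\end{equation}
The second equality is the Cauchy-Schwarz inequality
$|\bh_k^\dagger\bv|^2\le(\bh_k^\dagger\bC_k^{-1}\bh_k)(\bv^\dagger\bC_k\bv)$,
which is tight exactly for multiples of $\bC_k^{-1}\bh_k$.
The same inequality shows that
\[
\bZ_k=\bC_k(\bb)-(\beta_k/\bar\gamma_k)\bh_k\bh_k^\dagger
\]
is positive semidefinite if $\beta_k\le I_k(\bb)$, and that its kernel is spanned by $\bC_k^{-1}\bh_k$ if $\beta_k=I_k(\bb)$.

Nonnegative combinations and pointwise minima preserve concavity and monotonicity.
By induction on $m$ in \eqref{eq:d}, each $d_m(\bb)$ is concave and nondecreasing.
By \eqref{eq:I}, \emph{each $I_k$ is therefore concave and nondecreasing on $\mathbb R_+^K$.}

\subsection{Solving for the Primal Variables}
\subsubsection{The Compression Covariance}
The second stage starts from a fixed point $\bb^*$ of $I$.
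Take $\bL$ at $\bb^*$, and let $\hat\bv_k$ be $\bC_k(\bb^*)^{-1}\bh_k$ scaled to unit norm, so that $\bh_k^\dagger\hat\bv_k\ne0$.
For $\bp\in\mathbb R_+^K$, the algorithm sets $\bV_k=p_k\hat\bv_k\hat\bv_k^\dagger$ and defines a Hermitian matrix $\bQ$ by
\begin{equation}\label{eq:Q}
\bB_m\bl_m=\bO,\quad\forall\,m\in\cM .
\end{equation}
These are the equations of \cite[Section IV-C]{fan}, where $\bl_m$ is scaled by $\sqrt{d_m}$.

\begin{lemma}\label{lem:primal}
For every $\bp\ge\bO$, system \eqref{eq:Q} has exactly one Hermitian solution $\bQ(\bp)$.
It is linear in $\bp$ and satisfies $\bQ(\bp)\succeq\bO$ and $\bB_m\succeq\bO$ for all $m$.
\end{lemma}
\begin{proof}
The vectors $\bl_m,\ldots,\bl_M$ form a basis of the span of $\be_m,\ldots,\be_M$, on which $\bB_m$ is supported.
For $i,j\ge m$,
\begin{equation}\label{eq:basis}
\bl_i^\dagger\bB_m\bl_j=\eta_m\bl_i^\dagger\bQ\bl_j-t_m\delta_{im}\delta_{jm},
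\end{equation}
where $\delta$ is the Kronecker symbol.
Taking $j=m$, we see that \eqref{eq:Q} holds if and only if $\bL^\dagger\bQ\bL=\diag(\bq)$ with $\eta_mq_m=t_m$ for all $m$.
Write $\bQ=\bR\diag(\bq)\bR^\dagger$, where $\bR=(\bL^\dagger)^{-1}$ is unit upper triangular.
The equations $\eta_mq_m=t_m$ become
\begin{equation}\label{eq:q}
(\eta_m-1)q_m=\sum_kp_k|\hat v_{k,m}|^2+\sum_{n>m}q_n|\bR^{(m,n)}|^2 .
\end{equation}
They determine $q_M,\ldots,q_1$ successively as nonnegative linear functions of $\bp$, so $\bQ(\bp)\succeq\bO$.
By \eqref{eq:basis}, the form $\bB_m$ has the matrix $\eta_m\diag(0,q_{m+1},\ldots,q_M)\succeq\bO$ in the above basis.
\end{proof}

\subsubsection{The Primal Iteration}
The second stage is $\bp^{(i+1)}=J(\bp^{(i)})$, where
\[
J_k(\bp)=\frac{\bar\gamma_k\big(\sum_{j\ne k}p_j|\bh_k^\dagger\hat\bv_j|^2+\bh_k^\dagger\bQ(\bp)\bh_k+\sigma_k^2\big)}{|\bh_k^\dagger\hat\bv_k|^2}.
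\]
By Lemma~\ref{lem:primal}, $J(\bp)=\bG\bp+J(\bO)$ for an entrywise nonnegative matrix $\bG$.
Since $\bZ_k\hat\bv_k=\bO$, the positive weights
\begin{equation}\label{eq:y}
y_k=\hat\bv_k^\dagger\bC_k(\bb^*)\hat\bv_k=\beta_k^*|\bh_k^\dagger\hat\bv_k|^2/\bar\gamma_k
\end{equation}
are given by either expression.
At the point $(\{p_k\hat\bv_k\hat\bv_k^\dagger\},\bQ(\bp))$ we then have
\begin{equation}\label{eq:slack}
\beta_k^*a_k=y_k\big(p_k-J_k(\bp)\big).
\end{equation}

\subsection{An Identity for the Duality Gap}
Let $g(\bb)=\sum_k\beta_k\sigma_k^2$.
Expanding the Lagrangian of \eqref{eq:sdr} at the multipliers of Lemma~\ref{lem:dual} gives the following.

\begin{lemma}\label{lem:gap}
For every $\bb\ge\bO$ and all Hermitian $\{\bV_k\}$ and $\bQ$,
\begin{equation}\label{eq:gap}
f-g(\bb)=\sum_k\beta_ka_k+\sum_md_m\bl_m^\dagger\bB_m\bl_m+\sum_k\tr(\bZ_k\bV_k).
\end{equation}
In particular, if $\bb\le I(\bb)$, then $g(\bb)\le f$ at every feasible point of problem \eqref{eq:sdr}.
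\end{lemma}
\begin{proof}
By \eqref{eq:Lam} and by the definition of $a_k$, respectively,
\begin{align*}
\sum_m\tr(\bLam_m\bB_m)&=\tr(\bGam\bQ)-\sum_k\tr(\diag(\bd)\bV_k),\\
\sum_k\beta_ka_k&=\sum_k\tr\big((\bI+\diag(\bd)-\bZ_k)\bV_k\big)\\
&\qquad-\tr\big((\bGam-\bI)\bQ\big)-g(\bb).
\end{align*}
Adding these gives \eqref{eq:gap}.
If $\bb\le I(\bb)$, then $\bZ_k\succeq\bO$, so every term on the right of \eqref{eq:gap} is nonnegative at a feasible point.
\end{proof}

\subsection{Theoretical Guarantees}
\subsubsection{Convergence and Convergence Rate}
Given $\bb^*$, put
\[
\lambda=\max_k\|\bC_k(\bb^*)-\bI\|_2,\qquad\theta=\frac{\lambda}{1+\lambda}<1,
\]
and define the norms
\[
\|\bx\|_{\rm D}=\max_k\frac{|x_k|}{\beta_k^*},\qquad\|\bx\|_{\rm P}=\sum_ky_k|x_k| .
\]

\begin{theorem}\label{thm:rate}
If problem \eqref{eq:sdr} is feasible, then $I$ and $J$ have unique fixed points $\bb^*$ and $\bp^*$ in $\mathbb R_+^K$.
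For all nonnegative starting points and all $i\ge0$,
\begin{align}
\|\bb^{(i+1)}-\bb^*\|_{\rm D}&\le\theta\,\|\bb^{(i)}-\bb^*\|_{\rm D},\label{eq:rateD}\\
\|\bp^{(i+1)}-\bp^*\|_{\rm P}&\le\theta\,\|\bp^{(i)}-\bp^*\|_{\rm P}.\label{eq:rateP}
\end{align}
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

Theorem~\ref{thm:rate} contains both rate statements of \cite{fan}.
First, the dual rate is stated there in Thompson's metric $\mu(\bb,\bb^*)=\max_k|\ln(\beta_k/\beta_k^*)|$.
Since $\mu(\bb,\bb^*)/\|\bb-\bb^*\|_{\rm D}\to1$ as $\bb\to\bb^*$, inequality \eqref{eq:rateD} gives
\[
\limsup_{i\to\infty}\frac{\mu(\bb^{(i+1)},\bb^*)}{\mu(\bb^{(i)},\bb^*)}\le\frac{\lambda}{1+\lambda},
\]
unless the iteration reaches $\bb^*$ in finitely many steps.
Second, $\bp^{(i)}-\bp^*=\bG^i(\bp^{(0)}-\bp^*)$, so the primal rate is governed by the spectral radius of $\bG$.
The Appendix shows in addition that this radius is at most $\theta$.

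\subsubsection{Global Optimality and Infeasibility Detection}
As in \cite{fan}, the output of the FPI algorithm is formed from the limits of its two stages.
It consists of $\bv_k^*=\sqrt{p_k^*}\,\hat\bv_k$ and $\bQ^*=\bQ(\bp^*)$.

\begin{theorem}\label{thm:global}
If problem \eqref{eq:sdr} is feasible, then $(\{\bv_k^*\bv_k^{*\dagger}\},\bQ^*)$ is its unique optimal solution, and its optimal value is $g(\bb^*)$.
Consequently, the FPI algorithm returns the optimal solution of problem (P), which is unique up to the phases of the beamformers.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:gap} at $\bb^*$.
Every feasible point has $f\ge g(\bb^*)$.
Because $\beta_k^*>0$ and $d_m>0$, equality holds if and only if, for all $k$ and $m$,
\[
\bZ_k\bV_k=\bO,\qquad\bB_m\bl_m=\bO,\qquad a_k=0 .
\]
The first condition says that $\bV_k=p_k\hat\bv_k\hat\bv_k^\dagger$ for some $\bp\ge\bO$.
The second then says that $\bQ=\bQ(\bp)$, by Lemma~\ref{lem:primal}.
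The third then says that $\bp=J(\bp)$, by \eqref{eq:slack}.
Exactly one point satisfies all three, namely the one given by $\bp^*$, and it is feasible by Lemma~\ref{lem:primal}.
Its matrices $\bV_k$ have the form required in (P), so it also solves (P).
\end{proof}

We add two remarks.
First, nothing above requires $\bQ^*$ to be invertible.
For example, take $K=1$, $M=2$, $\bh_1=\be_1$, and $\bar\gamma_1<\eta_1-1$.
The problem is feasible, and \eqref{eq:q} gives $\bQ^*=\diag(p_1^*/(\eta_1-1),0)$.

Second, the dual iteration started at $\bO$ detects infeasibility exactly: $g(\bb^{(i)})\to\infty$ if and only if problem \eqref{eq:sdr} is infeasible.
If the problem is feasible, the iterates converge by Theorem~\ref{thm:rate}.
Conversely, the iterates are nondecreasing, so if $g(\bb^{(i)})\not\to\infty$, they are bounded.
The Appendix uses feasibility only to obtain this bound.
It therefore still yields $\bb^*$ and $\bp^*$, and Lemma~\ref{lem:primal} and \eqref{eq:slack} give a feasible point.

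\section{Conclusion}
We have given short proofs of the tightness, linear convergence, and global optimality theorems of \cite{fan}.
One Cholesky factor turns the dual and primal matrix recursions into the scalar recursions \eqref{eq:d} and \eqref{eq:q}.
Concavity then controls the dual iteration, and the duality gap identity controls the primal one.
The proofs apply to all feasible instances and give one contraction factor for both stages.

\appendix[Proof of Theorem~\ref{thm:rate}]

\subsection{The Dual Iteration}
\textbf{Existence of $\bb^*$}:
Start at $\bb^{(0)}=\bO$.
Since $I$ is positive and nondecreasing, $\bb^{(i)}\le I(\bb^{(i)})=\bb^{(i+1)}$ for all $i$.
By Lemma~\ref{lem:gap}, $g(\bb^{(i)})$ is at most the power of any feasible point.
The iterates are therefore bounded and converge to some $\bb^*\ge I(\bO)>\bO$.
A concave function is continuous in the interior of its domain, so $I(\bb^*)=\bb^*$.

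\textbf{Contraction}:
Fix $k$, and let $\varphi(s)=I_k(s\bb^*)/\beta_k^*$ for $s\ge0$.
This function is concave and nondecreasing, and $\varphi(1)=1$.
Moreover,
\[
\bC_k(\bb^*)\preceq(1+\lambda)\bI\preceq(1+\lambda)\bC_k(\bO),
\]
so \eqref{eq:I} gives $\varphi(0)\ge1/(1+\lambda)=1-\theta$.
By concavity, the chord slope $(\varphi(s)-1)/(s-1)$ is largest at $s=0$, where it is at most $\theta$.
It is also nonnegative, so
\[
|\varphi(s)-1|\le\theta\,|s-1|,\quad\forall\,s\ge0 .
\]
Now let $\bb\ge\bO$ and $r=\|\bb-\bb^*\|_{\rm D}$.
Then $s_0\bb^*\le\bb\le(1+r)\bb^*$ with $s_0=\max\{1-r,0\}$, and monotonicity gives
\[
1-\theta r\le\varphi(s_0)\le I_k(\bb)/\beta_k^*\le\varphi(1+r)\le1+\theta r .
\]
This proves \eqref{eq:rateD} and excludes a second fixed point.

\subsection{The Primal Iteration}
For $\bp\ge\bO$, apply \eqref{eq:gap} with $\bb=\bb^*$, $\bV_k=p_k\hat\bv_k\hat\bv_k^\dagger$, and $\bQ=\bQ(\bp)$.
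The last two sums vanish, and \eqref{eq:slack} gives
\[
\sum_kp_k+\tr(\bQ(\bp))-g(\bb^*)=\by^\T\big(\bp-J(\bp)\big).
\]
Subtract the same equation at $\bp=\bO$.
Since $\bQ(\bp)\succeq\bO$, and $y_k\le1+\lambda$ by \eqref{eq:y}, we obtain
\[
\by^\T(\bp-\bG\bp)=\sum_kp_k+\tr(\bQ(\bp))\ge\frac{\by^\T\bp}{1+\lambda}.
\]
That is, $\by^\T\bG\bp\le\theta\,\by^\T\bp$ for all $\bp\ge\bO$.
As $\bG$ is nonnegative, every $\bx\in\mathbb C^K$ satisfies
\[
\|\bG\bx\|_{\rm P}\le\by^\T\bG|\bx|\le\theta\,\|\bx\|_{\rm P}.
\]
Hence the spectral radius of $\bG$ is at most $\theta$, and $J$ is a $\theta$-contraction of $\mathbb R_+^K$ into itself.
It has a unique fixed point $\bp^*$, and \eqref{eq:rateP} holds.\hfill$\square$

\end{document}
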